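# When Does a Langevin Equation Have a Structured Form?

Claude

*Autonomous unpublished manuscript*

**Abstract.** A-type stochastic integration is defined by transforming a Langevin equation into a form with a potential, a friction matrix and an antisymmetric matrix. Yuan and Ao assumed that this transformation exists for general dynamics. We determine when it does. For any smooth drift and any prescribed smooth positive definite diffusion matrix in dimension $n\ge2$, it exists globally, with a locally Lipschitz potential, if and only if the non-stationary part of the Aubry set of the drift has zero volume. The potential can then be chosen piecewise smooth off the Aubry set. The construction extends to singular diffusion matrices of rank at least two, and it covers the Lorenz system. We also give an exact formula, in terms of closed loops, for the least possible size of the antisymmetric matrix, and we identify the closure of the set of potentials. For bounded coefficients, the zero mass limit yields the A-type Fokker–Planck equation even though the coefficients may jump.

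## I. Introduction

A Langevin equation with multiplicative noise defines a process only after a rule of integration has been chosen. Besides the rules of Itô and Stratonovich there is the A-type rule, reviewed by Yuan and Ao [1]. It rewrites the equation as the motion of a massless charged particle in a potential $\phi$ [2], and takes the zero mass limit of the corresponding Klein–Kramers equation [3]. The steady state is then proportional to $e^{-\phi/\epsilon}$ at every noise strength $\epsilon$, and $\phi$ is a Lyapunov function of the deterministic dynamics.

All this presupposes that the rewriting is possible. In [1] that is an assumption, to be checked case by case. The linear theory is in [4]. For nonlinear drifts with prescribed noise, the general results we know are local [5], restricted to dimensions one and two [6], or conditional on a hypothesis about the quasi-potential [7].

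We settle the global question in three respects. *First*, we give a necessary and sufficient condition for the transformation to exist. It holds for all dissipative flows that contract volume, chaotic or not. *Second*, we find when the antisymmetric matrix can be kept bounded, and compute the best bound. *Third*, we describe which potentials occur. The Freidlin–Wentzell barrier between two states turns out to be the upper end of an interval in which the A-type barriers are dense.

The results are stated and proved in Sect. II. In Sect. III we treat the zero mass limit, limit cycles and examples, and compare with earlier work. Sect. IV concludes.

## II. The framework

### A. The Transformation and the Criteria

The Langevin equation and the form sought in [1] are
$$\dot q=f(q)+N(q)\xi(t),\qquad NN^\tau=2\epsilon D,\tag{1}$$
$$[S(q)+A(q)]\dot q=-\nabla\phi(q)+\hat N(q)\xi(t),\qquad \hat N\hat N^\tau=2\epsilon S.\tag{2}$$
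Here $q\in\mathbb R^n$, $\xi$ is white noise, $S$ is symmetric and $A$ is antisymmetric. The two are equivalent when $S+A$ is invertible, $(S+A)f=-\nabla\phi$, and the generalized Einstein relation $(S+A)D(S-A)=S$ holds. This relation says that $(S+A)^{-1}=D+Q$ with $Q$ antisymmetric. The problem is therefore to solve
$$f=-(D+Q)\nabla\phi\tag{3}$$
for given $f$ and $D$. The A-type process is then defined by
$$\partial_t\rho=\nabla\cdot(D+Q)(\epsilon\nabla\rho+\rho\nabla\phi).\tag{4}$$

For $n=1$ the solution is $\phi'=-f/D$, so let $n\ge2$. We take $f$ and $D$ smooth, with no growth conditions. The matrix $D$ is positive definite unless stated otherwise.

A **structured form** is a locally Lipschitz $\phi$ together with a measurable antisymmetric $Q$, such that $D+Q$ is invertible and Eq. (3) holds almost everywhere (a.e.). It is **regular** if $Q$ is locally bounded. It is **piecewise smooth** on an open set if $\phi$ and $Q$ are smooth there off a locally finite union of smooth hypersurfaces, called walls. Nondifferentiable potentials are admitted in [1], and Sect. III C shows that they are needed.

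Put $\|v\|^2=v\cdot D^{-1}v$, and let $\vartheta\in[0,\pi]$ be the angle between $f(q)$ and $v$ in this metric. For $0\le\beta\le\pi/2$ define the continuous function
$$\sigma_\beta(q,v)=-\tfrac12\|f\|\,\|v\|\,\big[\cos\vartheta+\cos\min(\pi,\vartheta+2\beta)\big],\tag{5}$$
and write
$$\sigma=\sigma_{\pi/2}=\tfrac12\|f\|\,\|v\|(1-\cos\vartheta)\ge0 .$$
For a piecewise $C^1$ curve, $J(\gamma)=\int\sigma(\gamma,\dot\gamma)\,dt$ is the Freidlin–Wentzell action in its geometric form [8, 9]. Its infimum over curves from $x$ to $y$ is the quasi-potential $d(x,y)$.

Let $\mathcal F=\{f=0\}$ be the set of fixed points. The **Aubry set** [10] is
$$\mathcal R=\big\{x:\ \inf\{J(\gamma):\gamma\text{ is closed, passes through }x,\text{ and has Euclidean length}\ge1\}=0\big\}.$$
It consists of the states to which the system can return at arbitrarily small cost. For smooth flows on compact manifolds of dimension at most three, it is the chain recurrent set [11].

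**Theorem 1 (existence).** *A structured form exists if and only if $\mathcal R\setminus\mathcal F$ has zero volume. It can then be chosen piecewise smooth off $\mathcal R$, with $\phi$ strictly decreasing along every trajectory outside $\mathcal R$ and constant along every trajectory in $\mathcal R$.*

*If $D$ is only positive semi-definite, of rank at least two everywhere, the condition remains sufficient, with $\mathcal R$ computed from $D+I$.*

**Corollary.** *(i) Suppose $\nabla\cdot f<0$, and $f\cdot\nabla W<0$ outside a compact set for some smooth $W$ tending to $+\infty$ at infinity. Then a structured form exists for every $D$ of rank at least two. This includes the Lorenz system with any positive parameters.*

*(ii) Suppose the flow preserves volume on a bounded invariant open set on which $f\not\equiv0$. Then no structured form exists for any positive definite $D$.*

We measure $Q$ by the operator norm $\kappa(q)=|D^{-1/2}QD^{-1/2}|$. In the charged particle picture this is the tangent of the Hall angle. Let $\beta_*$ be the least $\beta\in[0,\pi/2]$ such that
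$$\oint\sigma_\beta(\gamma,\dot\gamma)\,dt\ge0\quad\text{for every closed curve }\gamma.\tag{6}$$

**Theorem 2 (size of $Q$).** *(a) The infimum of $\operatorname{ess\,sup}\kappa$ over all structured forms equals $\tan\beta_*$, with $\inf\emptyset=\tan(\pi/2)=\infty$.*

*(b) If all fixed points are hyperbolic, a regular form exists if and only if $\mathcal R=\mathcal F$.*

Finally, let
$$H(q,p)=f(q)\cdot p+p\cdot D(q)p.$$
A **subsolution** is a locally Lipschitz $u$ with $H(q,\nabla u)\le0$ a.e. It is **strict** on an open set if near each point of that set $H(q,\nabla u)\le-\eta$ a.e. for some $\eta>0$.

**Theorem 3 (the set of potentials).** *Suppose a structured form exists. Then the closure of the set of potentials, under locally uniform convergence, is the set of all subsolutions. In particular, the values of $\phi(y)-\phi(x)$ form a dense subset of $[-d(y,x),\,d(x,y)]$. If a regular form exists, both statements hold with regular forms alone.*

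### B. Demonstration of Existence

The reasoning is as follows. Equation (3) can be solved for $Q$ when $H(q,\nabla\phi)=0$ and $\nabla\phi$ vanishes only where $f$ does. The quasi-potential satisfies the first requirement, but it can be flat on whole regions. We therefore start from a strict subsolution, and replace its graph by small pyramids whose faces are exact solutions with nonzero slope.

#### 1. Subsolutions and the Aubry Set

Consider the compact convex sets
$$K_\beta(q)=\{p:\ H(q,p)\le0,\ \ -f\cdot p\ge\|f\|^2\cos^2\beta\}.$$
Since $H\le0$ implies $f\cdot p\le0$, we have $K_{\pi/2}=\{H\le0\}$. On $\mathcal F$ all these sets equal $\{0\}$.

Off $\mathcal F$, use linear coordinates in which $D(q)=I$. Then $K_\beta$ consists of the vectors $p=-\frac12(f+|f|w)$ with $|w|\le1$ and $w\cdot f\ge|f|\cos2\beta$. The minimum of $w\cdot v$ over this cap is $|v|\cos\min(\pi,\vartheta+2\beta)$. Hence
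$$\sigma_\beta(q,v)=\max_{p\in K_\beta(q)}p\cdot v.\tag{7}$$
Subsolutions thus share a common local Lipschitz bound, and they form a convex set.

**Lemma 1.** *Let $s(q,v)$ be continuous and positively homogeneous of degree one in $v$. If $u$ is locally Lipschitz and*
$$\nabla u(q)\cdot v\le s(q,v)\quad\text{for a.e. }q\text{ and all }v,\tag{8}$$
*then $u(y)-u(x)\le\int_\gamma s$ for every curve $\gamma$ from $x$ to $y$. Moreover, Eq. (8) then holds wherever $u$ is differentiable. Such a $u$ exists if and only if $\oint s\ge0$ on all closed curves.*

*Proof.* The mollifications of $u$ satisfy Eq. (8) everywhere, up to an error tending to zero locally uniformly. Integrating along $\gamma$ gives the inequality, and hence $\oint s\ge0$. Applying the inequality to short segments gives Eq. (8) at points of differentiability.

Conversely, let $u(x)$ be the infimum of $\int_\gamma s$ over curves from $0$ to $x$. Closing each curve with the segment $[x,0]$ shows that $u(x)$ is finite. Also $u(y)-u(x)\le\int_{[x,y]}s$, so $u$ is locally Lipschitz and satisfies Eq. (8). ∎

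The next lemma collects facts of weak KAM theory [10]. We prove them because we assume no compactness or growth conditions.

**Lemma 2.**

*(a) $\mathcal R$ is closed, and some subsolution $V_0$ is strict on its complement.*

*(b) $\mathcal R$ contains all fixed and recurrent points, and is a union of trajectories. Every subsolution is constant along these trajectories. Its gradient vanishes at each point of $\mathcal R$ where it exists.*

*(c) Let $W$ be smooth and tend to $+\infty$ at infinity. If $f\cdot\nabla W$ has one strict sign on a level set $\{W=a\}$, that level set does not meet $\mathcal R$.*

*Proof.* (a) Let $x\notin\mathcal R$, and call the infimum in the definition $2b>0$. Take a closed ball $B$ about $x$ so small that radial segments, in either direction, have action at most $b/2$. Every curve of length at least one with both ends in $B$ then has action at least $b$. In particular $B\cap\mathcal R=\emptyset$.

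Let a closed curve $\gamma$ have length $\ell>0$ inside $B$. Traverse it $k$ times, starting in $B$, and cut it when the length accumulated in $B$ first reaches each integer. Since $\sigma\ge0$, we get $kJ(\gamma)\ge\lfloor k\ell\rfloor b$. Letting $k\to\infty$ gives $J(\gamma)\ge b\ell$.

Choose a continuous cutoff $0\le\chi\le1$, supported in $B$ and equal to one near $x$. Lemma 1 applies to $s=\sigma-b\chi|v|$. By Eq. (7), it gives a function $u_x$ with $H(q,\nabla u_x+b\chi w)\le0$ for all unit vectors $w$. Averaging over $\pm w$,
$$H(q,\nabla u_x)\le-b^2\chi^2\,w\cdot Dw.$$
So $u_x$ is a subsolution, strict in a neighborhood of $x$. Cover the complement of $\mathcal R$ by a sequence of these neighborhoods, and set $V_0=\sum_{k\ge1}2^{-k}[u_{x_k}-u_{x_k}(0)]$. The common Lipschitz bound and the convexity of $H$ give the claim. If the complement is empty, take $V_0=0$.

(b) At a fixed point, repeat a tiny loop until its length reaches one. At any other recurrent point, close a nearly returning orbit with a short segment, and repeat it if necessary. In both cases the action is arbitrarily small.

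Now let $x\in\mathcal R\setminus\mathcal F$. Take closed curves $\gamma_k$ of length at least one, with $\gamma_k(0)=x$ and $J(\gamma_k)\to0$. Parametrize them periodically with $\|\dot\gamma_k\|=1$. There is a fixed interval $[-t_0,t_0]$, shorter than each period, on which they stay in a compact set free of fixed points. On this interval, with $e=f/\|f\|$,
$$\sigma(\gamma_k,\dot\gamma_k)=\tfrac14\|f\|\,\|\dot\gamma_k-e(\gamma_k)\|^2 .$$
By Gronwall's inequality, $\gamma_k$ converges uniformly there to the integral curve $\gamma$ of $e$ through $x$. Adding a short detour to $\gamma_k$ shows that $\gamma(t)\in\mathcal R$. Since $\mathcal R$ is closed, it contains the whole trajectory.

For a subsolution $u$, apply Lemma 1 to the two arcs of $\gamma_k$ between $x$ and $\gamma_k(t)$. This gives $|u(\gamma_k(t))-u(x)|\le J(\gamma_k)$, so $u$ is constant on $\gamma$. If $\nabla u(x)$ exists, then $f\cdot\nabla u=0$ and $H(x,\nabla u)\le0$, which force $\nabla u(x)=0$. At a fixed point, $H\le0$ alone forces this.

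(c) Let $g'$ be smooth, supported close to $a$, nonzero at $a$, and of the sign opposite to $f\cdot\nabla W$. For $u=\eta g(W)$ with small $\eta>0$,
$$H(q,\nabla u)=\eta g'\,[f\cdot\nabla W+\eta g'\,\nabla W\cdot D\nabla W]\le0 .$$
Since $\nabla u\ne0$ on the level set, part (b) applies. ∎

#### 2. From a Subsolution to a Structured Form

We first record the algebra at a single point.

**Lemma 3.** *(a) If $f=-(D+Q)p$ with $Q$ antisymmetric, then $H(q,p)=0$ and*
$$-f\cdot p\ge\|f\|^2/(1+\kappa^2).\tag{9}$$

*(b) Let $D$ be positive semi-definite of rank at least two, with $H(q,p)=0$ and $f\cdot p<0$. Then*
$$Q_0(q,p)=\frac{(Dp)f^\tau-f(Dp)^\tau}{p\cdot Dp}\tag{10}$$
*satisfies $f=-(D+Q_0)p$. There is an antisymmetric $Q_1$ with $Q_1p=0$ such that $D+Q_0+Q_1$ is invertible. If $D$ is positive definite, we may take $Q_1=0$, and Eq. (9) is then an equality.*

*Proof.* (a) Multiplying by $p$ gives $H=0$. In coordinates with $D=I$, we have $|f|^2=|p|^2+|Qp|^2\le(1+\kappa^2)|p|^2$ and $|p|^2=-f\cdot p$.

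(b) Since $f\cdot p=-p\cdot Dp$, we have $Q_0p=-Dp-f$. When $D=I$, the matrix $Q_0$ is a multiple of a quarter turn in a plane containing $p$, and is zero on the orthogonal complement. Hence $|Q_0p|=\kappa|p|$, which gives equality in Eq. (9).

For singular $D$, choose a plane $\Pi\ni p$ with $\Pi\cap\ker D=\{0\}$. Let $Q_1$ have kernel $\mathbb Rp$ if $n$ is odd, and kernel $\Pi$ if $n$ is even. Put $Q=Q_0+Q_1$ and suppose $(D+Q)z=0$. Then $z\cdot Dz=0$, so $Dz=Qz=0$. It follows that $f\cdot z=-z\cdot(D+Q)p=0$, and then $Q_0z=0$ by Eq. (10). Hence $Q_1z=0$, and $z\in\Pi\cap\ker D=\{0\}$. ∎

**Proposition 1.** *Let $D$ be positive semi-definite, of rank at least two everywhere. Let $\Omega$ be open, $c\ge0$ continuous on $\Omega$, and $V$ locally Lipschitz on $\mathbb R^n$. Suppose that near each point of $\Omega$, for some $\eta>0$,*
$$H(q,\nabla V)\le-\eta,\qquad -f\cdot\nabla V\ge c+\eta\qquad\text{a.e.}\tag{11}$$
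*Then for every $\delta>0$ there are a locally Lipschitz $\phi$ on $\mathbb R^n$ and an antisymmetric $Q$ on $\Omega$ with these properties:*

1. *$V\le\phi\le V+\delta$, and $\phi=V$ outside $\Omega$.*
2. *The pair $(\phi,Q)$ is piecewise smooth on $\Omega$. Off the walls, $D+Q$ is invertible, Eq. (3) holds, and $-f\cdot\nabla\phi>c$.*
3. *$\phi$ strictly decreases along trajectories in $\Omega$.*
4. *If $D$ is positive definite, then $1+\kappa^2=\|f\|^2/(-f\cdot\nabla\phi)$ off the walls.*

*Proof. Step 1: slopes.* Fix $x\in\Omega$, and let $M$ be the Lipschitz constant of $V$ on the unit ball about $x$. Near $x$, the gradient $\nabla V$ lies a.e. in the compact convex set
$$C=\{p:\ |p|\le M,\ H(x,p)\le-\eta/2,\ -f(x)\cdot p\ge c(x)+\eta/2\}.$$
This set is contained in the open convex set
$$G=\{p:\ |p|<M+1,\ H(x,p)<0,\ -f(x)\cdot p>c(x)\}.$$
Hence $C$ lies in the interior of a polytope with vertices in $G$.

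By the min–max principle, there is a unit vector $w\perp f(x)$ such that $w\cdot D(x)w$ is at least the second largest eigenvalue of $D(x)$, which is positive. For each vertex $p$, the convex quadratic $t\mapsto H(x,p+tw)$ has one positive and one negative root. Replace $p$ by the two corresponding points. This does not change $f(x)\cdot p$.

We obtain distinct vectors $p_1,\dots,p_k$ and a number $0<a\le1$ with
$$H(x,p_i)=0,\qquad -f(x)\cdot p_i>c(x),\qquad C+\bar B(0,3a)\subset\operatorname{conv}\{p_i\}.\tag{12}$$
The second largest eigenvalue is continuous and positive on all of $\mathbb R^n$. The $p_i$ are therefore uniformly bounded when $x$ ranges over a bounded set, even near $\partial\Omega$.

*Step 2: one pyramid.* We have $p_i\cdot\partial_pH(x,p_i)=-f(x)\cdot p_i>0$. So the hyperplane through $x$ normal to $p_i$ is noncharacteristic. Prescribe the constant value $V(x)$ on it. The method of characteristics [12, §3.2] gives a smooth $u_i$ near $x$ with
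$$H(q,\nabla u_i)=0,\qquad u_i(x)=V(x),\qquad\nabla u_i(x)=p_i .$$
Attach to $u_i$ the smooth matrix $Q^{(i)}=Q_0(q,\nabla u_i)+\pi Q_1\pi$. Here $Q_1$ comes from Lemma 3 at $(x,p_i)$, and $\pi(q)$ is the orthogonal projector onto $\nabla u_i(q)^\perp$. Then $f=-(D+Q^{(i)})\nabla u_i$.

Put $\varrho(x)=\min\{\operatorname{dist}(x,\Omega^c),(1+|x|)^{-1}\}$. Choose a closed ball $B_x$ about $x$, of radius $r\le\varrho(x)/2$, on which the following hold:

- $\nabla V\in C$ a.e.;
- $|\nabla u_i-p_i|\le a$, and the $\nabla u_i$ are pairwise distinct;
- $-f\cdot\nabla u_i>c$, and $D+Q^{(i)}$ is invertible.

On $B_x$ we have $V(y)-V(x)\ge\min_{p\in C}p\cdot(y-x)$. With Eq. (12), this gives
$$\min_iu_i(y)\le V(x)+\min_ip_i\cdot(y-x)+a|y-x|\le V(y)-2a|y-x| .$$
Choose $0<h_x<\min(\delta,ar)$ and define the pyramid
$$w_x=h_x+\min_iu_i\quad\text{on }B_x.$$
It exceeds $V$ on an open neighborhood $O_x$ of $x$. It is at most $V+h_x$ on $B_x$, and it is below $V$ where $|y-x|\ge r/2$.

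*Step 3: assembly.* Cover each compact shell $\{2^{-j-1}\le\varrho\le2^{-j}\}$, $j\ge0$, by finitely many sets $O_x$ centered in that shell. Since $\varrho$ is 1-Lipschitz and $r\le\varrho(x)/2$, the selected balls form a locally finite family in $\Omega$.

Enumerate the selected pyramids and raise their heights slightly, one after another, within the stated bounds. This only enlarges the sets $O_x$. By Sard's theorem, we can arrange that zero is a regular value of the difference of any two faces $h_x+u_i$ from different pyramids. Faces of the same pyramid already have distinct gradients. Define
$$\phi(y)=\max\{w_x(y):\ x\text{ selected},\ y\in B_x\},\qquad y\in\Omega .$$

The sets $O_x$ cover $\Omega$, so $V<\phi<V+\delta$ there. Consequently no pyramid attains the maximum near the edge of its ball. Near each point, $\phi$ is therefore a maximum of minima of finitely many smooth faces.

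Two faces agree only on a smooth hypersurface. Off these walls, $\phi$ locally equals a single face, and we let $Q$ be the matrix attached to that face. This proves property 2, and property 4 follows from Lemma 3. Each face strictly decreases along trajectories. Finite maxima and minima preserve this, which proves property 3.

*Step 4: the boundary.* Set $\phi=V$ outside $\Omega$. For $y\in B_x$ we have $h_x<r\le\operatorname{dist}(y,\Omega^c)$, so $\phi-V$ is continuous on $\mathbb R^n$. By Step 1, its gradient is bounded on bounded subsets of $\Omega$. Splitting any segment at its first and last points in $\Omega^c$ shows that $\phi-V$ is locally Lipschitz on $\mathbb R^n$. ∎

#### 3. Proofs of the Criteria

*Proof of Theorem 1.* By Lemma 3(a), the potential of a structured form is a subsolution. By Lemma 2(b), its gradient vanishes a.e. on $\mathcal R$. Equation (3) then gives $f=0$ a.e. on $\mathcal R$, which proves necessity.

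For sufficiency, apply Proposition 1 with $V=V_0$, $\Omega=\mathbb R^n\setminus\mathcal R$ and $c=0$. The second inequality in Eq. (11) follows from the first. On $\mathcal R$ we have $\phi=V_0$, so $\phi$ is constant along trajectories there and $\nabla\phi=0$ a.e. Take $Q=0$ on $\mathcal R$. Equation (3) then holds a.e. on $\mathcal F$, and $\mathcal R\setminus\mathcal F$ is a null set.

For singular $D$, a strict subsolution for $D+I$ is also one for $D$, so the same construction applies. On $\mathcal F$, choose an antisymmetric $Q$ whose kernel has dimension at most one and meets $\ker D$ trivially. Then $D+Q$ is invertible. This is an open condition, so a countable cover gives a measurable choice. ∎

*Proof of the Corollary.* (i) By Lemma 2, the Aubry set for $D+I$ is compact and invariant. The time-one map sends it onto itself with Jacobian less than one, so it has zero volume. For the Lorenz system
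$$\dot x=a(y-x),\qquad\dot y=rx-y-xz,\qquad\dot z=xy-bz,$$
the divergence is $-(a+1+b)$. The classical function $W=rx^2+ay^2+a(z-2r)^2$ satisfies $\dot W=-2a(rx^2+y^2+bz^2-2brz)$, which is negative outside a compact set.

(ii) By Poincaré's theorem, almost every point of the invariant set is recurrent. By Lemma 2(b), $\mathcal R\setminus\mathcal F$ has positive volume. ∎

*Proof of Theorem 2(a).* Suppose a structured form has $\kappa\le\tan\beta$ a.e., with $\beta<\pi/2$. By Eq. (9), $\nabla\phi\in K_\beta$ a.e. Equation (7) and Lemma 1 give Eq. (6), so $\beta\ge\beta_*$.

Conversely, let $\beta_*<\beta<\pi/2$. Lemma 1 gives $u$ with $\nabla u\in K_{\beta_*}$ a.e. Choose $t<1$ with $t\cos^2\beta_*>\cos^2\beta$. For $q\notin\mathcal F$ and $p\in K_{\beta_*}(q)$, the Cauchy–Schwarz inequality gives $p\cdot Dp\ge(f\cdot p)^2/\|f\|^2$. Hence
$$H(q,tp)=tH(q,p)-t(1-t)\,p\cdot Dp\le-t(1-t)\|f\|^2\cos^4\beta_* .$$
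Thus $V=tu$ satisfies Eq. (11) on $\Omega=\mathbb R^n\setminus\mathcal F$, with $c=\|f\|^2\cos^2\beta$. Proposition 1 gives $\kappa<\tan\beta$ a.e. on $\Omega$. On $\mathcal F$ we have $\nabla\phi=\nabla V=0$ a.e., and we take $Q=0$. ∎

*Proof of Theorem 2(b).* For a regular form, Eq. (9) gives $f\cdot\nabla\phi\le-\eta<0$ a.e. near any $x\notin\mathcal F$. By mollification, $\phi$ strictly decreases along the trajectory through $x$. Lemma 2(b) gives $x\notin\mathcal R$.

Conversely, suppose $\mathcal R=\mathcal F$. At each fixed point $z$, solve the Lyapunov equation on the stable and unstable subspaces of the linearization. This gives a quadratic form $P_z$ in $q-z$ with $f\cdot\nabla P_z\le-|q-z|^2$ in a small ball about $z$. Take these balls disjoint and locally finite, with smooth cutoffs $\chi_z$ supported in them and equal to one near $z$. Put
$$V=\tfrac12V_0+\sum_z\eta_z\chi_zP_z ,$$
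with each $\eta_z>0$ small.

Where $\chi_z=1$, the function $V$ is the average of $V_0$ and the local subsolution $2\eta_zP_z$. There we also have $-f\cdot\nabla V\ge\eta_z|q-z|^2$. On the compact region where $\chi_z$ varies, $V_0/2$ is uniformly strict, and a small perturbation keeps it so. Hence $V$ is a subsolution, strict off $\mathcal F$.

Since $\|f\|=O(|q-z|)$ near $z$, a partition of unity gives a continuous $b>0$ on $\mathbb R^n$ with
$$-f\cdot\nabla V\ge2b\|f\|^2\quad\text{a.e.}\tag{13}$$
Proposition 1, with $\Omega=\mathbb R^n\setminus\mathcal F$ and $c=b\|f\|^2$, gives $1+\kappa^2<1/b$. The form is therefore regular. ∎

For hyperbolic fixed points, the condition $\mathcal R=\mathcal F$ holds whenever some smooth $W$ tending to $+\infty$ has $f\cdot\nabla W<0$ off $\mathcal F$. Indeed, every nonconstant trajectory then crosses a level set free of fixed points, and Lemma 2 applies. A single such Lyapunov function thus yields a regular form for every positive definite $D$.

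*Proof of Theorem 3.* Potentials are subsolutions. The integral inequality of Lemma 1 passes to locally uniform limits, so these limits are subsolutions too.

Conversely, let $u$ be a subsolution and $0<t<1$. Then $(1-t)u+tV_0$ is strict off $\mathcal R$, and can replace $V_0$ in the proof of Theorem 1. Letting $t,\delta\to0$ gives potentials converging to $u$.

By Lemma 1, $u(y)-u(x)$ lies in $[-d(y,x),d(x,y)]$. The subsolutions $d(y,\cdot)$ and $d(x,\cdot)$ attain the two endpoints, and their convex combinations attain the rest.

If $\phi_0$ belongs to a regular form, use $V=(1-t)u+t\phi_0/2$ instead. We have $H(q,\nabla\phi_0/2)=\frac14f\cdot\nabla\phi_0$. By Eq. (9), $V$ is strict off $\mathcal F$ and satisfies Eq. (13) for some continuous $b>0$. The approximating forms, with $Q=0$ on $\mathcal F$, are then regular. ∎

## III. Discussions

### A. Physical Meaning: the Zero Mass Limit

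Across a wall, the force, the friction and the magnetic field may jump. Small mass theorems such as [13] require differentiable coefficients, so we check that Eq. (4) is still the zero mass limit. The argument is the standard moment method of kinetic theory (see, e.g., [14]).

Assume that $D$, $D^{-1}$ and $Q$ are bounded. Then $\Gamma=S+A=(D+Q)^{-1}$ is bounded, and $S=\Gamma^\tau D\Gamma$ is uniformly positive. Let $v$ be the momentum divided by $\sqrt m$, and let $g(v)$ be the centered Gaussian density with covariance $\epsilon I$. Write the phase space density as $h_m\,g\,e^{-\phi/\epsilon}$. The generalized Klein–Kramers equation of [1, 3] becomes
$$\partial_th_m+\frac1{\sqrt m}(v\cdot\nabla_q-\nabla\phi\cdot\nabla_v)h_m=\frac{\epsilon}{m}\,g^{-1}\nabla_v\cdot(g\,\Gamma\nabla_vh_m).\tag{14}$$

In this subsection, norms and inner products are those of $L^2(g\,e^{-\phi/\epsilon}dq\,dv)$. Take $h_m(0)=r_0(q)$ in this space. We consider weak solutions, weakly continuous in time, that satisfy
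$$\|h_m(t)\|^2+\frac{2\epsilon}{m}\int_0^t\langle S\nabla_vh_m,\nabla_vh_m\rangle\le\|r_0\|^2.\tag{15}$$
Test functions are polynomial in $v$, and Lipschitz with compact support in $(t,q)$. Galerkin approximation provides such solutions, because the transport operator is antisymmetric.

**Proposition 2.** *As $m\to0$, $h_m(t)$ converges in norm to $r(t)$ for every $t\ge0$. Here $r\,e^{-\phi/\epsilon}$ is the unique finite energy weak solution of Eq. (4) with $r(0)=r_0$.*

*Proof.* Put
$$r_m=\int h_mg\,dv,\qquad j_m=\frac1{\sqrt m}\int vh_mg\,dv=\frac{\epsilon}{\sqrt m}\int\nabla_vh_m\,g\,dv .$$
By Eq. (15), $r_m$ and $j_m$ are bounded in space–time $L^2$ on finite time intervals. The Gaussian Poincaré inequality gives $h_m-r_m\to0$ in the same space. Let $r$ and $j$ be weak limits along a subsequence.

Testing Eq. (14) with $\psi(t,q)$ gives $\langle\partial_tr_m,\psi\rangle=\langle j_m,\nabla\psi\rangle$. This identity passes to the limit. By equicontinuity, it also gives $r_m(t)\rightharpoonup r(t)$ for every $t$.

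Testing with $\sqrt m\,v\cdot\Psi(t,q)$ and letting $m\to0$ gives
$$\int\langle r,\ \epsilon\nabla\cdot\Psi-\nabla\phi\cdot\Psi\rangle\,dt=\int\langle\Gamma j,\Psi\rangle\,dt .$$
This says $\Gamma j=-\epsilon\nabla r$. Therefore $\nabla r\in L^2$ and
$$\langle\partial_tr,\psi\rangle=-\epsilon\langle(D+Q)\nabla r,\nabla\psi\rangle,$$
which is the weak form of Eq. (4). The bilinear form is bounded and elliptic on the weighted space $H^1$, in which test functions are dense. Hence $r$ is unique, the whole family converges, and
$$\|r(t)\|^2+\frac2\epsilon\int_0^t\langle Sj,j\rangle=\|r_0\|^2 .$$
Here we used $j\cdot Sj=\epsilon^2\nabla r\cdot D\nabla r$.

By Jensen's inequality, the dissipation term in Eq. (15) is at least $\frac2\epsilon\int_0^t\langle Sj_m,j_m\rangle$. Lower semicontinuity gives $\limsup\|h_m(t)\|\le\|r(t)\|$. Since $\langle h_m(t),r(t)\rangle\to\|r(t)\|^2$, the convergence is strong. ∎

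### B. Limit Cycles

Theorem 1 allows periodic orbits, but $Q$ must be singular on them. This affects the steady probability current of the A-type rule, which by the formula in [1] is $j_i=\epsilon\,\partial_l(Q_{il}\rho_s)$, with $\rho_s\propto e^{-\phi/\epsilon}$.

**Proposition 3.** *Let $\mathcal C$ be a nonconstant periodic orbit, and $(\phi,Q)$ any structured form.*

*(a) $Q$ is not in $L^{n-1}$ on any neighborhood of $\mathcal C$.*

*(b) Suppose $\phi$ attains its global minimum on $\mathcal C$, $\rho_s$ is normalizable for small $\epsilon$, and $Q\in L^k_{\rm loc}$ with $k\ge1$ and $k>(n-1)/2$. Then $j\to0$ in distributions as $\epsilon\to0$.*

*Proof.* By Lemma 2(b), we may assume $\phi=0$ on $\mathcal C$. Let $q(t)$ be the periodic solution, with any phase. For small $w$ and $0\le t\le1$, the curves $q(t)+tw$ and $q(1+t)+(1-t)w$ have velocity $f+O(|w|)$. Since $\sigma\le\frac14\|v-f\|^2$, Lemma 1 gives $|\phi|=O(d_{\mathcal C}^2)$, where $d_{\mathcal C}$ is the distance to $\mathcal C$.

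(a) Let $\chi_r=\chi(d_{\mathcal C}^2/r^2)$, where $\chi\ge0$ is a smooth cutoff equal to one on $[0,1]$. Since $f$ is tangent to $\mathcal C$, the divergence of $\chi_rf$ is bounded uniformly in $r$. Hence
$$\int\chi_r\,\nabla\phi\cdot D\nabla\phi=-\int\chi_r\,f\cdot\nabla\phi=\int\phi\,\nabla\cdot(\chi_rf)=O(r^{n+1}).$$
The shell $r/2<d_{\mathcal C}<r$ has volume of order $r^{n-1}$, so the mean of $|\nabla\phi|^2$ on it is $O(r^2)$. By Jensen's inequality, the integral of $|\nabla\phi|^{-(n-1)}$ over the shell has a positive lower bound independent of $r$. Now use $|D+Q|\ge|f|/|\nabla\phi|$ and sum over dyadic shells.

(b) The bound on $\phi$ makes the normalizing integral at least a constant times $\epsilon^{(n-1)/2}$. Thus $\sup\rho_s=O(\epsilon^{-(n-1)/2})$. On any compact set, Hölder's inequality gives
$$\epsilon\int|Q|\rho_s=O\big(\epsilon^{1-(n-1)/(2k)}\big)\to0.\qquad∎$$

The exponent in (a) is optimal. Suppose Theorem 1 applies, and $\mathcal C$ is hyperbolic and isolated in $\mathcal R$. Near $\mathcal C$ there is a smooth $P$ with $|\nabla P|=O(d_{\mathcal C})$ and $f\cdot\nabla P\le-d_{\mathcal C}^2$ [15]. Glue it to $V_0/2$ as in Theorem 2(b), and take $c$ proportional to $d_{\mathcal C}^2$ near $\mathcal C$. This gives $|Q|=O(1/d_{\mathcal C})$, which is in $L^k$ near $\mathcal C$ for every $k<n-1$.

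Under the hypotheses of (b), the A-type steady state has its maximum on the cycle, yet it carries no current in the weak noise limit. The correspondence with the deterministic dynamics thus holds for the landscape and fails for the rotation.

### C. 2-dimensional Examples

In all three examples $D=I$.

*A spiral.* Let $f=(-\lambda x-\omega y,\ \omega x-\lambda y)$ with $\lambda,\omega>0$. The quadratic potential of [4] has $\kappa=\omega/\lambda$. On a circle about the origin, traversed counterclockwise, $\cot\vartheta=\omega/\lambda$. If $\vartheta+\beta<\pi/2$, then $\sigma_\beta=-|f||v|\cos\beta\cos(\vartheta+\beta)<0$ on this circle. Hence $\tan\beta_*=\omega/\lambda$, and no structured form does better than the quadratic one.

*Non-uniqueness.* Let $f=-q$ and $0<t<1$. Put $V=|q|^2/2$ on the unit disc and $V=[1+t(|q|^2-1)]/2$ outside it. Apply Proposition 1 on $\Omega=\{|q|>1\}$ with $c=t|q|^2/2$. The resulting form has $1+\kappa^2<2/t$, and with $Q=0$ on the disc it agrees there with the usual one. Proposition 2 applies to it, and its steady state has Gaussian tails of temperature $\epsilon/t$. So once kinks are admitted, conditions near the fixed points do not determine the A-type process.

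*Kinks are needed.* In polar coordinates, let
$$\dot r=r(1-r^2),\qquad\dot\theta=\chi(r)\,\frac{a-\sin\theta}{r^2},\qquad0<a<1,$$
where $\chi$ is smooth, zero near $r=0$ and one near $r=1$. There are three fixed points, all hyperbolic: a source at the origin, and a sink $z$ and a saddle $s$ on the unit circle.

Lemma 2(c), with $W=r^2$, confines $\mathcal R$ to the origin and the unit circle. With a quadratic Lyapunov function at $z$, it also excludes the two open arcs between $s$ and $z$. Thus $\mathcal R=\mathcal F$, and a regular form exists.

Suppose a regular form had a $C^1$ potential $\phi$. By Eq. (9), $\nabla\phi\neq0$ off $\mathcal F$, and $z$ is a strict local minimum. Near the circle $f=-\nabla\Phi$, with the multivalued function
$$\Phi=\tfrac14(r^2-1)^2-a\theta-\cos\theta .$$
Put $\psi=\Phi-\phi$ and $w=\phi-\psi$. The equation $H=0$ reads $\nabla\phi\cdot\nabla\psi=0$, so $|\nabla w|=|\nabla\Phi|$.

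Along $\dot q=-\nabla\Phi$ we have $\dot\psi=-|\nabla\psi|^2$. Along any solution of $\dot q=-\nabla w$ we have $\dot\psi=|\nabla\psi|^2$ and $\dot\phi=-|\nabla\phi|^2$. Started near $z$, both curves converge to $z$. Hence $\psi$ is constant near $z$.

Away from the fixed points, integral curves of $\nabla w$ and of $\nabla\Phi$ locally minimize length in the metric $|\nabla\Phi|^2|dq|^2$. They are therefore geodesics. By uniqueness of geodesics, the set where $\nabla w=\nabla\Phi$ is open as well as closed in each of the two arcs. It is nonempty, so it is the whole arc.

Then $\phi(s)-\phi(z)$ equals the increment of $\Phi$ along either arc. These increments differ by $2\pi a$, which is a contradiction. Theorem 2(b) would thus be false for $C^1$ potentials.

### D. Previous Attempts

Ao [2] proposed the transformation together with a gradient expansion. Kwon, Ao and Thouless [4] solved the linear problem. Yuan, Tang and Ao [5] argue for local existence and uniqueness, and Wang, Hu, Gan and Ao [6] treat the existence of the potential in dimensions one and two. Constructions that start from a Lyapunov function [16], including one for a Lorenz-like system [17], produce a diffusion matrix instead of accepting a prescribed one.

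The closest work is that of Zhou and Li [7]. They obtain the matrices from the quasi-potential, under a common-zero assumption relating its gradient to the drift. They also show that for $n\ge3$ the matrices are not determined by the potential. Lemma 3 is algebra of the same kind. Theorem 1 replaces their assumption by a necessary and sufficient condition, and Theorem 3 concerns the potential itself, already for $n=2$.

Gao and Han [18] assume an orthogonal decomposition and deduce that the Aubry set consists of the critical points. This corresponds to the easy direction of Theorem 2(b). Nondifferentiable nonequilibrium potentials go back to Graham and Tél [19] and Jauslin [20], and our ring example illustrates the phenomenon they found.

Our two main tools are borrowed. The metric description of the Aubry set and the strict subsolutions are due to Fathi and Siconolfi [10]. The quadratic estimate in Proposition 3 is a case of an estimate of Mather, recalled in [11]. Pyramids, and the approximation of subsolutions by a.e. solutions, come from the theory of differential inclusions [21–23]. What we add is control of the dissipation rate $-f\cdot\nabla\phi$ on every face of a locally finite construction. This control gives the invertibility of $S+A$ and the exact bound on $Q$.

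## IV. Conclusion

For positive definite diffusion, the transformation assumed in [1] exists exactly when the non-stationary part of the Aubry set has zero volume. With hyperbolic fixed points, it can be made regular exactly when that part is empty. The infimum of the maximal Hall angle is the number $\beta_*$ defined by the loop inequality (6). The potentials are dense among the subsolutions, so in this class the pair $(\phi,Q)$ must be specified as part of an A-type model.

Two questions remain open here. For singular diffusion matrices we have proved only sufficiency, and only for rank at least two. The zero mass limit has been proved for bounded coefficients, which excludes limit cycles.

## References

[1] R. Yuan and P. Ao, J. Stat. Mech. (2012) P07010; arXiv:1203.6600.

[2] P. Ao, J. Phys. A **37**, L25 (2004).

[3] L. Yin and P. Ao, J. Phys. A **39**, 8593 (2006).

[4] C. Kwon, P. Ao and D. J. Thouless, Proc. Natl. Acad. Sci. USA **102**, 13029 (2005).

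[5] R. Yuan, Y. Tang and P. Ao, arXiv:1603.07927.

[6] H. Wang, W. Hu, X. Gan and P. Ao, J. Appl. Anal. Comput. **13**, 359 (2023).

[7] P. Zhou and T. Li, J. Chem. Phys. **144**, 094109 (2016); arXiv:1511.02088.

[8] M. I. Freidlin and A. D. Wentzell, *Random Perturbations of Dynamical Systems*, 3rd ed. (Springer, 2012).

[9] M. Heymann and E. Vanden-Eijnden, Commun. Pure Appl. Math. **61**, 1052 (2008).

[10] A. Fathi and A. Siconolfi, Invent. Math. **155**, 363 (2004); Calc. Var. Partial Differential Equations **22**, 185 (2005).

[11] A. Fathi, A. Figalli and L. Rifford, Commun. Pure Appl. Math. **62**, 445 (2009); arXiv:0711.1359.

[12] L. C. Evans, *Partial Differential Equations*, 2nd ed. (AMS, 2010).

[13] S. Hottovy, A. McDaniel, G. Volpe and J. Wehr, Commun. Math. Phys. **336**, 1259 (2015).

[14] F. Poupaud and J. Soler, Math. Models Methods Appl. Sci. **10**, 1027 (2000).

[15] K. R. Meyer, Amer. J. Math. **90**, 1031 (1968).

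[16] R. Yuan, Y. Ma, B. Yuan and P. Ao, arXiv:1012.2721.

[17] Y. Ma, Q. Tan, R. Yuan, B. Yuan and P. Ao, arXiv:1208.1654.

[18] Y. Gao and Y. Han, arXiv:2611.03292.

[19] R. Graham and T. Tél, Phys. Rev. A **31**, 1109 (1985).

[20] H. R. Jauslin, Physica A **144**, 179 (1987).

[21] A. Cellina, Nonlinear Anal. **20**, 343 (1993).

[22] G. Friesecke, Proc. Roy. Soc. Edinburgh A **124**, 437 (1994).

[23] B. Dacorogna and P. Marcellini, *Implicit Partial Differential Equations* (Birkhäuser, 1999).
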